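\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bproof}{\noindent{\it Proof: }}
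\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}

\begin{document}

\title{Potential One-Forms without $D(2,1;-1)$-Symmetry:\\
HKT-Einstein Manifolds over K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\hspace{.15in}
In each dimension $4n\geq 12$, every hyperk\"ahler K3 surface is shown to be
the base of a triholomorphic fibration of a compact HKT-Einstein manifold
with positive Einstein constant and closed potential 1-form. Neither these
manifolds nor their small deformations have an Euler vector field, so none of
them has $D(2,1;-1)$-symmetry. A twist yields simply connected positive
HKT-Einstein manifolds without Euler field in the same dimensions.

\section*{Introduction}

HKT-metrics are the counterpart of K\"ahler metrics in hypercomplex geometry.
Their basic theory is in \cite{GP}, and their role in superconformal
mechanics is explained in \cite{MS}. As a compact manifold has no global
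potential function, Ornea, Poon and Swann \cite{OPS} proposed to work with
closed potential 1-forms. They proved that such a form is parallel exactly
when it comes from a $D(2,1;-1)$-symmetry, and they obtained examples from
locally conformally hyperk\"ahler manifolds.

Potential 1-forms have since become part of the search for canonical metrics.
Fusi and Gentili \cite{FG} introduced the HKT-Einstein condition and observed
that a solution with positive constant always has a potential 1-form. The
metrics of \cite{OPS} are solutions \cite{GV}. Others are known on Joyce's
homogeneous manifolds \cite{FG} \cite{BM}, on Hopf surfaces \cite{BS} and on
circle bundles \cite{Ma}.

To our knowledge, every compact example found so far has an \emph{Euler
field}, that is, a vector field whose Obata derivative is the identity. This
is the part of a $D(2,1;-1)$-symmetry that does not involve the metric. It is
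the mark of hypercomplex manifolds built from quaternionic ones as in
\cite{Joyce} \cite{PPS}. One may therefore ask whether a closed potential
1-form, or a positive Einstein constant, forces this structure, at least after
a small deformation. The complex analogue is true: by Ornea and Verbitsky
\cite{OV}, a compact locally conformally K\"ahler manifold with potential, of
complex dimension at least three, has a small deformation with parallel Lee
form.

The quaternionic answer is negative, even when both hypotheses are imposed.
Theorem \ref{main} and Corollary \ref{no symmetry} together give the following.

{\it Let $B$ be a K3 surface with any hyperk\"ahler structure, and let
$n\geq 3$. There is a compact hypercomplex manifold $M$ of dimension $4n$
such that
\par (i) $M$ fibres triholomorphically over $B$, with fibre
$S^1\times S^{4n-5}$;
\par (ii) $M$ has an HKT-Einstein metric with positive Einstein constant and a
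closed potential 1-form;
\par (iii) no hypercomplex structure sufficiently $C^1$-close to that of $M$
has an Euler field. In particular, none has an HKT-metric with closed parallel
potential 1-form.}

A variant of the construction removes the fundamental group.

{\it In each dimension $4n\geq 12$ there is a compact simply connected
HKT-Einstein manifold with positive Einstein constant that satisfies (i), for a
suitable K3 surface, and (iii).}

Thus positive HKT-Einstein geometry is not confined to manifolds associated
with quaternionic ones. It also departs from K\"ahler geometry, where a compact
manifold of positive Ricci curvature has no holomorphic 2-form and cannot be
mapped holomorphically onto a K3 surface.

The closest earlier construction is Verbitsky's HKT-metric on the total space
of a vector bundle with a unitary instanton \cite{V}. For a unitary connection
the function $\log\abs{v}^2$ on the total space is degenerate in the horizontal
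directions. We move the connection to one that preserves no metric, a
non-Hermitian Yang--Mills connection in the sense of Kaledin and Verbitsky
\cite{KV}. The key point is Lemma \ref{positive}: at second order this creates
a horizontal term with positive mean value. The idea is suggested by
Furstenberg's positivity of Lyapunov exponents \cite{Fu}. When the unitary
connection has full holonomy, H\"ormander's theorem allows us to replace the
term by its mean. The Einstein condition is then a quaternionic Monge--Amp\`ere
equation \cite{AV} whose ellipticity degenerates in the limit. We solve it by
the scheme of high order approximation used by Fine \cite{Fine} in K\"ahler
geometry.

The method is perturbative. It does not settle the general existence problem of
\cite{AV}, and we do not know whether (iii) extends to large deformations. Our
sign conventions are those of \cite{OPS}. The indices $r,s,t$ run over $1,2,3$,
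the indices $a,b,c$ run over $0,1,2,3$, and $I_0$ is the identity.

\section{HKT-Einstein Manifolds}

Let $(M,I_1,I_2,I_3)$ be a hypercomplex manifold. Its Obata connection $\nabla$
is the unique torsion-free connection preserving each $I_r$, and it depends
continuously on the 1-jets of the $I_r$. On $p$-forms we put
\[
(I_r\omega)(X_1,\dots,X_p)=(-1)^p\omega(I_rX_1,\dots,I_rX_p),\qquad
d_r=(-1)^pI_rdI_r.
\]
A hyperhermitian metric $g$ has fundamental forms $F_r=g(I_r\cdot,\cdot)$. It
is HKT when $d_1F_1=d_2F_2=d_3F_3$.

\begin{definition}[\cite{OPS}]
A 1-form $\omega$ is a \emph{potential 1-form} for an HKT-metric if, with
$\omega_r=I_r\omega$, for each cyclic permutation $rst$ of $123$
\begin{equation}\label{pot}
F_r=\tfrac12(d\omega_r+d_s\omega_t)=\tfrac12(d\omega_r-I_sd\omega_r).
\end{equation}
\end{definition}

For $\omega=d\mu$, the right-hand sides of \eqref{pot} are the fundamental
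forms of the symmetric tensor
\begin{equation}\label{gmu}
g_\mu(X,Y)=\frac12\sum_a(\nabla d\mu)(I_aX,I_aY).
\end{equation}
Wherever $g_\mu$ is positive definite, it is an HKT-metric \cite{GP}.

The Chern--Ricci form of $(g,I_1)$ is
\begin{equation}\label{ricci}
\rho_1=-\frac12\,dd_1\log\frac{\vol_g}{\Theta\wedge\overline\Theta},
\end{equation}
where $\Theta$ is any local $I_1$-holomorphic volume form.

\begin{definition}[\cite{FG}]
An HKT-metric is \emph{HKT-Einstein} with constant $\lambda$ if
$\frac12(\rho_1-I_2\rho_1)=\lambda F_1$.
\end{definition}

\begin{definition}
An \emph{Euler field} is a vector field $V$ with $\nabla V=\id$.
\end{definition}

By \cite{OPS}, a closed parallel potential 1-form gives a $D(2,1;-1)$-symmetry.
The only property of its generator $V$ that we need is
${\mathcal L}_{I_rV}I_s=\epsilon^{rst}I_t$. The next two facts are well known.

\begin{lemma}\label{euler}
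If $V$ generates a $D(2,1;-1)$-symmetry, then $-2V$ is an Euler field.
\end{lemma}
\bproof
Since $\nabla$ is torsion-free, ${\mathcal L}_XI_s=[I_s,\nabla X]$ for every
vector field $X$. Put $A=\nabla V$. The equation ${\mathcal L}_{I_rV}I_r=0$ says
that $A$ commutes with $I_r$. Then
$I_3={\mathcal L}_{I_1V}I_2=[I_2,I_1A]=-2I_3A$.
\eproof

\begin{lemma}\label{affine}
A triholomorphic map is affine for the Obata connections.
\end{lemma}
\bproof
The covariant derivative $\beta$ of its differential is symmetric and commutes
with each $I_r$ in each argument. Hence $\beta(I_1X,I_2Y)$ equals both
$I_1I_2\beta(X,Y)$ and $I_2I_1\beta(X,Y)$, so $\beta=0$.
\eproof

\section{Instantons on K3 Surfaces}

From now on $B$ is a hyperk\"ahler K3 surface with metric $g_B$, oriented so
that the K\"ahler forms are self-dual. A 2-form is anti-self-dual exactly when
it is fixed by $I_1,I_2,I_3$. An \emph{instanton} is a connection with
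anti-self-dual curvature. Its structure group need not be compact.

Fix $k\geq2$ and give $\RR^{4k}=\HH^k$ its standard inner product and complex
structures $I_r$. Their commutant is $\GL(k,\HH)$, and
\[
\lie{sl}(k,\HH)=\lie{sp}(k)\oplus\lie p,
\]
where $\lie p$ consists of the symmetric trace-free endomorphisms commuting
with the $I_r$. Both summands are non-trivial irreducible $\SP(k)$-modules.

Let $W$ be a real vector bundle with a metric instanton $D$. Write $H^1(W)$ for
the kernel of the elliptic operator
\[
d_D^*\oplus d_D^+\colon\Omega^1(W)\longrightarrow\Omega^0(W)\oplus\Omega^+(W).
\]
On a K3 surface its index is \cite{AHS}
\begin{equation}\label{index}
-2p_1(W)[B]-4\rank W.
\end{equation}
The following is the usual deformation argument of \cite{AHS}.

\begin{lemma}\label{deform}
Let $D$ be an $\SP(k)$-instanton and let $W$ be the associated bundle with fibre
$\lie{sp}(k)$ or $\lie{sl}(k,\HH)$. Suppose that $W$ has no non-zero parallel
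section. For each $\theta\in H^1(W)$ there is a path of instantons
$D+\alpha_\ep$, analytic in $\ep$ near $0$, such that
\[
\alpha_\ep\in\Omega^1(W),\qquad \alpha_\ep=\ep\theta+O(\ep^2),\qquad
d_D^*\alpha_\ep=0.
\]
\end{lemma}
\bproof
An element $(f,\beta)$ of the cokernel of $d_D^*\oplus d_D^+$ satisfies
$d_Df+d_D^*\beta=0$. The two terms are $L^2$-orthogonal because $d_D^+d_D=0$, so
both vanish. The scalar curvature, the self-dual Weyl curvature and the
self-dual curvature of $D$ are zero, so the Weitzenb\"ock formula shows that
$\beta$ is parallel. As $\Lambda^+$ has a parallel frame, the hypothesis gives
$f=0$ and $\beta=0$.

Therefore the quadratic map
$\alpha\mapsto(d_D^*\alpha,\ d_D^+\alpha+(\alpha\wedge\alpha)^+)$ between
H\"older spaces is a submersion at $0$. Near $0$ its zero set is an analytic
manifold with tangent space $H^1(W)$, and we take a path in it. By elliptic
regularity $\alpha_\ep$ is smooth jointly in $\ep$ and the point of $B$.
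\eproof

\begin{proposition}\label{instanton}
There is a real vector bundle $E\to B$ of rank $4k$ with an $\SP(k)$-instanton
$D$ whose holonomy group is $\SP(k)$, such that the associated bundle
$\lie p_E$ has $H^1(\lie p_E)\neq0$.
\end{proposition}
\bproof
The Levi-Civita connection on $T=T^{1,0}B$ is an instanton with holonomy
$\SU(2)$ and $c_2=24$. The representation $\Sym^{2k-1}\CC^2$ is quaternionic,
so $E=\Sym^{2k-1}T$ carries an $\SP(k)$-instanton $D_0$. Let $R_j$ be the real
form of $\Sym^{2j}\CC^2$. As $\SU(2)$-modules,
\[
\lie{sp}(k)=R_1\oplus R_3\oplus\dots\oplus R_{2k-1},\qquad
\lie p=R_2\oplus R_4\oplus\dots\oplus R_{2k-2}.
\]
For the bundle associated with $R_j$, $j\geq1$, the index \eqref{index} is
\[
192(1^2+\dots+j^2)-4(2j+1)>0.
\]
The index is topological, so $H^1(\lie p_E)\neq0$ for every $\SP(k)$-instanton
on $E$. It remains to enlarge the holonomy.

Choose $\eta\in H^1(\lie{sp}(k)_E)$ for $D_0$ with a non-zero component in each
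of the $k$ summands. Lemma \ref{deform} gives $\SP(k)$-instantons
$D_\tau=D_0+\alpha_\tau$ with $\alpha_\tau=\tau\eta+O(\tau^2)$. Let $R$ be a
non-trivial irreducible $\SP(k)$-module. We claim that $R_E$ has no non-zero
$D_\tau$-parallel section for small $\tau\neq0$.

Otherwise there are non-zero $\tau_j\to0$ and $D_{\tau_j}$-parallel sections
$\xi_j$ of unit length. A subsequence converges uniformly to a $D_0$-parallel
section $\xi\neq0$. The $R_E$-valued 1-form $\eta\xi$ is coclosed for $D_0$,
whence
\[
0=\ip{D_0\xi_j}{\eta\xi}_{L^2}=-\ip{\alpha_{\tau_j}\xi_j}{\eta\xi}_{L^2}.
\]
Dividing by $\tau_j$ and passing to the limit gives $\eta\xi=0$. Now $\xi$
corresponds to an $\SU(2)$-invariant vector of $R$. Its annihilator in
$\lie{sp}(k)$ is an $\SU(2)$-submodule, hence a sum of some of the pairwise
inequivalent modules $R_1,R_3,\dots,R_{2k-1}$. By the choice of $\eta$ it
contains them all. So the vector is $\SP(k)$-invariant, a contradiction.

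The analytic family $D_\tau^*D_\tau$ of elliptic operators on $R_E$ is thus
invertible for some $\tau$. By the analytic Fredholm theorem it is invertible
outside a discrete set. There are countably many $R$, so one value of $\tau$
works for all of them. For $D=D_\tau$, the closure of the holonomy group fixes
no non-zero vector in any such $R$, and it equals $\SP(k)$ by the Peter--Weyl
theorem. The holonomy group is a connected Lie subgroup, since $B$ is simply
connected. Being dense, it has as Lie algebra a non-zero ideal of the simple
algebra $\lie{sp}(k)$. Hence it is $\SP(k)$.
\eproof

We fix such a pair $(E,D)$. Let $N\subset E$ be the unit sphere bundle, with the
measure given by $\vol_B$ and the round measure of the fibres. For a function
$\psi$ on $N$, let $D\psi$ be the restriction of $d\psi$ to the horizontal
distribution, and let $\Delta_D=-D^*D$ be the horizontal Laplacian.

\begin{lemma}\label{hormander}
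There is a constant $C$ such that $\norm{\psi}_{L^2}\leq C\norm{D\psi}_{L^2}$
for all smooth $\psi$ on $N$ with mean zero. Every smooth function with mean
zero is of the form $\Delta_D\psi$ with $\psi$ smooth.
\end{lemma}
\bproof
The metric $g_B$ is real analytic, and so is $D$ in local Coulomb gauges.
Therefore the curvature and its covariant derivatives at any one point span the
holonomy algebra \cite[Chapters II.10 and III.9]{KN}. As $\SP(k)$ is transitive
on $S^{4k-1}$, the horizontal vector fields and their iterated brackets span
$TN$ everywhere. By H\"ormander's theorem \cite{H}, $\Delta_D$ is hypoelliptic
and
\[
\norm{\psi}_{H^\delta}\leq C(\norm{D\psi}_{L^2}+\norm{\psi}_{L^2})
\]
for some $\delta>0$. Only constants satisfy $D\psi=0$, so the first statement
follows from Rellich's theorem. The Lax--Milgram lemma then solves
$\Delta_D\psi=f$ weakly when $f$ has mean zero, and the solution is smooth by
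hypoellipticity.
\eproof

\section{Bundles of Hopf Manifolds}

Let $D'$ be a $\GL(k,\HH)$-instanton on $E$, possibly defined only over an open
subset of $B$. It splits the tangent bundle of the total space as
$\pi^*TB\oplus\pi^*E$, and both summands carry endomorphisms $I_r$. The
curvature has type $(1,1)$ for each $I_r$, so each $I_r$ is the complex
structure of a holomorphic vector bundle over $(B,I_r)$. Thus the total space is
hypercomplex and the projection $\pi$ is triholomorphic; compare \cite{V}.

We compute $g_\mu$ for a function $\mu$ on an open subset of $E$. Near $x\in B$
choose a unit vector field $e_0$ whose covariant derivative vanishes at $x$. Put
$e_a=I_ae_0$ and let $\tilde e_a$ be the $D'$-horizontal lifts. For $w\in E_x$
let $\partial_w$ be the corresponding constant vector field on the fibre. At
points of $E_x$ define
\begin{equation}\label{bQ}
\beta(w)=\sum_a\partial_{I_aw}(\tilde e_a\mu),\qquad
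Q(w,w)=\sum_a\partial_{I_aw}\partial_{I_aw}\mu.
\end{equation}
Let $\vol_0$ be the product of $\vol_B$ and the Euclidean volume form of the
fibres. Determinants of $Q$ are taken with respect to the Euclidean metric.

\begin{lemma}\label{hessian}
For $X=\tau\tilde e_0+w$ we have
\begin{equation}\label{block}
2g_\mu(X,X)=\tau^2\sum_a\tilde e_a\tilde e_a\mu+2\tau\beta(w)+Q(w,w).
\end{equation}
Suppose that $Q$ is positive definite. Then
\begin{equation}\label{h}
h=\sum_a\tilde e_a\tilde e_a\mu-Q^{-1}(\beta,\beta)
\end{equation}
is independent of $e_0$. The tensor $g_\mu$ is positive definite if and only if
$h>0$, and its volume form is then a constant multiple of
$h^2(\det Q)^{1/2}\vol_0$.
\end{lemma}
\bproof
Let $\nabla^0$ be the connection on $\pi^*TB\oplus\pi^*E$ pulled back from the
Levi-Civita connection and $D'$. It preserves each $I_r$. Its torsion $T^0(X,Y)$
at $v\in E$ is, up to sign, the vertical vector $R^{D'}(\pi_*X,\pi_*Y)v$. We have
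\[
dd_1\mu(X,I_1X)=(\nabla^0d\mu)(X,X)+(\nabla^0d\mu)(I_1X,I_1X)
+d_1\mu(T^0(X,I_1X)),
\]
while \eqref{pot} gives $2g_\mu(X,X)=dd_1\mu(X,I_1X)+dd_1\mu(I_2X,I_3X)$.
Anti-self-duality implies $T^0(X,I_1X)+T^0(I_2X,I_3X)=0$. Hence
$2g_\mu(X,X)=\sum_a(\nabla^0d\mu)(I_aX,I_aX)$, which is \eqref{block}.

The restriction of $2g_\mu$ to the vertical space is $Q$. If this is definite,
the $g_\mu$-orthogonal complement of the vertical space is a quaternionic
subspace that projects isomorphically to $T_xB$. On a quaternionic line all
hyperhermitian forms are proportional, so on this complement $2g_\mu$ is a
multiple of $g_B$. Minimizing \eqref{block} over $w$ with $\tau=1$ shows that
the multiple is $h$. The remaining claims follow.
\eproof

\subsection{Compact quotients and their twists}

Now let $D'$ be an $\SL(k,\HH)$-instanton defined over all of $B$. The quotient
of $E\setminus0$ by the dilations $v\mapsto\exp(j)v$, $j\in\ZZ$, is a compact
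hypercomplex manifold $M(D',0)$ diffeomorphic to $S^1\times N$. It fibres over
$B$ with quaternionic Hopf manifolds as fibres.

The circle $\RR/\ZZ$ acts on it by dilations, so it can be twisted as in
\cite{Joyce} \cite{Sw}. Let $\kappa$ be a closed anti-self-dual 2-form with
integral periods, and let $P\to B$ be a principal $\RR/\ZZ$-bundle with a
connection of curvature $\kappa$. Trivialize $P$ over balls $U_i$. By solving a
Poisson equation on each ball we arrange that the connection forms $A_i$ are
coclosed. The transition functions $f_{ij}$, with $df_{ij}=A_j-A_i$, are then
harmonic. Give $M(D',0)|_{U_i}$ the hypercomplex structure defined by the
instanton $D'+A_i\,\id$, and glue by $v_i=\exp(f_{ij})v_j$. These maps
intertwine the connections. The result is a compact hypercomplex manifold
$M(D',\kappa)$, diffeomorphic to $P\times_BN$, again fibred triholomorphically
over $B$ by Hopf manifolds.

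Functions on $N$ are regarded as dilation invariant functions on $E\setminus0$.

\begin{proposition}\label{reduction}
Let $\varphi\in C^\infty(N)$ and $\mu=\log\abs v^2+\varphi$. Compute $Q$ and $h$
from $\mu$ and $D'$. Suppose that $Q$ is positive definite and that
\begin{equation}\label{MA}
h\,(\det Q)^{1/4}\exp(k\varphi)
\end{equation}
is a positive constant on $N$. Then $M(D',\kappa)$ has an HKT-Einstein metric
with constant $k$ and a potential 1-form $\omega$ such that
$d\omega=2\pi^*\kappa$.
\end{proposition}
\bproof
Over $U_i$ put $\mu_i=\log\abs{v_i}^2+\varphi$. Passing from $D'$ to
$D'+A_i\,\id$ changes $\tilde e_a$ by a multiple of the dilation field, and it
changes the dilation invariant function $\tilde e_a\mu_i$ by $-2A_i(e_a)$. This
leaves $\beta$ and $Q$ unchanged. It also leaves
$\sum_a\tilde e_a\tilde e_a\mu_i$ unchanged, because $d^*A_i=0$. By Lemma
\ref{hessian}, each $g_{\mu_i}$ is an HKT-metric. Locally $\mu_i-\mu_j$ is the
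pull-back of a harmonic function on $B$, so by \eqref{block} these metrics agree
on overlaps. Call the resulting metric $g$.

The 1-form $\omega=d\mu_i+2A_i$ is globally defined, and $d\omega=2\pi^*\kappa$.
For a 1-form $A$ on $B$, the equations $d^*A=0$ and $d^+A=0$ together say that
$d^*(I_aA)=0$ for all $a$. They are thus preserved by each $I_r$. So $dI_rA_i$
is anti-self-dual, and $A_i$ makes no contribution to \eqref{pot}. Hence
$\omega$ is a potential 1-form for $g$.

Under dilations $h$ is invariant and $Q$ has degree $-2$. So \eqref{MA} and
Lemma \ref{hessian} give $\vol_g=C\exp(-2k\mu_i)\vol_0$ with $C$ constant. Since
$\SL(k,\HH)\subset\SL(2k,\CC)$, the complex determinant of $(E^*,I_1)$ has a
$D'$-parallel section $\sigma$ of constant length. For the connection
$D'+A_i\,\id$, the section $\exp(f_1+\sqrt{-1}f_2)\sigma$ is holomorphic when the
real functions $f_1,f_2$ satisfy
\[
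\overline\partial(f_1+\sqrt{-1}f_2)=2kA_i^{0,1},\quad\mbox{that is,}\quad
df_1+d_1f_2=2kA_i.
\]
This is locally solvable, and it implies $dd_1f_1=2k\,dI_1A_i$. Combining this
section with the parallel holomorphic 2-form of $B$ gives a holomorphic volume
form $\Theta$ for which $\Theta\wedge\overline\Theta$ is a constant multiple of
$\exp(2f_1)\vol_0$. By \eqref{ricci},
\[
\rho_1=k\,dd_1\mu_i+2k\,dI_1A_i=k\,d\omega_1.
\]
Now \eqref{pot} yields $\frac12(\rho_1-I_2\rho_1)=kF_1$.
\eproof

\section{Solving the Einstein Equation}

Choose a non-zero $\theta\in H^1(\lie p_E)$. Since $D$ has holonomy $\SP(k)$,
Lemma \ref{deform} applies to $\lie{sl}(k,\HH)$ and gives $\SL(k,\HH)$-instantons
\begin{equation}\label{path}
D^\ep=D+\alpha_\ep,\qquad\alpha_\ep=\ep\theta+O(\ep^2),\qquad d_D^*\alpha_\ep=0.
\end{equation}
We take $D'=D^\ep$ and look for a potential
\begin{equation}\label{ansatz}
\mu=\log\abs v^2+\ep^2u,\qquad u\in C^\infty(N).
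\end{equation}
For $v\in N$ put $\theta_a=\theta(e_a)$ and
\begin{equation}\label{q}
y_a=\theta_av-\ip{\theta_av}{v}v,\qquad z=\sum_aI_a^{-1}y_a,\qquad
q=4\sum_a\abs{y_a}^2-2\abs z^2.
\end{equation}

\begin{lemma}\label{positive}
On $N$ we have $Q=Q_0+O(\ep^2)$, where $Q_0$ is positive definite with constant
determinant, and
\[
\beta=O(\ep),\qquad h=\ep^2(\Delta_Du+q)+O(\ep^3).
\]
The function $q$ has positive mean value.
\end{lemma}
\bproof
Differentiating $\log\abs v^2$ at a unit vector $v$ gives
\[
Q_0(w,w)=8\abs w^2-4\sum_a\ip{w}{I_av}^2.
\]
Its eigenvalues are $4$ on the quaternionic span $\HH v$ and $8$ on the
orthogonal complement.

Let $D_a$ be the $D$-horizontal lift of $e_a$. Then
$\tilde e_a=D_a-\partial_{\alpha_\ep(e_a)v}$, and since $D_a\abs v^2=0$,
\[
\tilde e_a\mu=-\frac{2\ip{\alpha_\ep(e_a)v}{v}}{\abs v^2}+\ep^2\tilde e_au.
\]
As $\theta_a$ is symmetric, the fibre gradient of
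$\ip{\theta_av}{v}/\abs v^2$ at a unit vector is $2y_a$. Hence
\[
\beta(w)=-4\ep\sum_a\ip{y_a}{I_aw}+O(\ep^2)=-4\ep\ip zw+O(\ep^2).
\]
The endomorphisms $I_r\theta_a$ are skew, so each $y_a$ is orthogonal to $\HH v$,
and so is $z$. Therefore $Q^{-1}(\beta,\beta)=2\ep^2\abs z^2+O(\ep^3)$.

In $\sum_a\tilde e_a\tilde e_a\mu$, the terms in which $D_a$ differentiates
$\ip{\alpha_\ep(e_a)v}{v}$ add up to zero, because $d_D^*\alpha_\ep=0$. As
$\ip{y_a}{\theta_av}=\abs{y_a}^2$, what is left is
\begin{equation}\label{horizontal}
\sum_a\tilde e_a\tilde e_a\mu=\ep^2\Delta_Du+4\ep^2\sum_a\abs{y_a}^2+O(\ep^3).
\end{equation}
This gives the expansion of $h$. It also shows that $q$ is independent of $e_0$.

To find the mean of $q$, write
\[
\abs z^2=\sum_a\abs{y_a}^2+\sum_{a\neq b}\ip{I_bI_a^{-1}y_a}{y_b}.
\]
For $a\neq b$ the operator $I_bI_a^{-1}$ is one of the $\pm I_r$. Replacing $v$
by $I_cv$ preserves the measure and replaces each $y_a$ by $I_cy_a$. Since
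$\sum_cI_c^{-1}I_rI_c=0$, the terms with $a\neq b$ have mean zero on each fibre.
Thus
\[
\int_Nq=2\int_N\sum_a\abs{y_a}^2.
\]
This vanishes only if every vector is an eigenvector of every $\theta_a$. That
is impossible, as $\theta$ is trace-free and non-zero.
\eproof

Define
\begin{equation}\label{F}
\cF(\ep,u)=\ep^{-2}h\left(\frac{\det Q}{\det Q_0}\right)^{1/4}\exp(k\ep^2u).
\end{equation}
On any bounded set of 2-jets of $u$, and for $\ep$ small, $h$ and $Q$ are smooth
functions of $\ep$ and the 2-jet. By Lemma \ref{positive} the same is true of
$\cF$, including at $\ep=0$, where
\begin{equation}\label{F0}
\cF(0,u)=\Delta_Du+q.
\end{equation}
Let $\Pi$ be the projection that subtracts from a function on $N$ its mean value.
In view of Proposition \ref{reduction}, we wish to solve $\Pi\cF(\ep,u)=0$.

\begin{lemma}\label{formal}
There are smooth functions $u_0,u_1,\dots$ on $N$ such that, for each $p\geq1$,
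the sum $u^{(p)}=\sum_{j<p}\ep^ju_j$ satisfies $\Pi\cF(\ep,u^{(p)})=O(\ep^p)$ in
every $C^m$-norm.
\end{lemma}
\bproof
By \eqref{F0}, the coefficient of $\ep^j$ in the Taylor expansion of
$\cF(\ep,\sum_i\ep^iu_i)$ is $\Delta_Du_j$ plus a smooth function determined by
$u_0,\dots,u_{j-1}$. Lemma \ref{hormander} provides $u_j$ making this
coefficient constant.
\eproof

The operator $\Delta_D$ is not elliptic, so the implicit function theorem does
not apply at $\ep=0$. We estimate the linearization for $\ep>0$ instead. Let $L$
be the derivative of $\cF(\ep,\cdot)$ at $u^{(p)}$. Write $\norm\cdot_m$ for the
norm of the Sobolev space $H^m(N)$, and $H^m_0$ for the subspace of functions
with mean zero.

\begin{lemma}\label{linear}
Fix integers $p\geq1$ and $m\geq0$. For small $\ep>0$ the operator
$\Pi L\colon H_0^{m+2}\to H_0^m$ is invertible, and
\[
\norm\psi_{m+2}\leq C\ep^{-2m-4}\norm{\Pi L\psi}_m
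\]
with $C$ independent of $\ep$.
\end{lemma}
\bproof
The coefficients of $L$ are smooth in $\ep$ and on $N$, and $L=\Delta_D$ at
$\ep=0$. Also $\cF(\ep,u^{(p)})$ tends uniformly to the mean of $q$. So for small
$\ep>0$ the potential \eqref{ansatz} with $u=u^{(p)}$ defines a metric $g$.

Up to a constant factor, $\cF$ equals $\ep^{-2}(\det g_\mu)^{1/4}\exp(k\mu)$,
where the determinant is relative to $\vol_0$. Hence
\[
L\psi=\ep^2\cF\cdot\left(\tfrac14\tr_gg_\psi+k\psi\right).
\]
By \eqref{gmu} the second order coefficients of $L$ form the quadratic form
$s(\xi)=\frac12\ep^2\cF\abs\xi_g^2$. Equations \eqref{block} and
\eqref{horizontal}, with $\beta=O(\ep)$, show that the vectors
$D_a=\tilde e_a+\partial_{\alpha_\ep(e_a)v}$ have $g$-length $O(\ep)$ along $N$.
Euclidean unit vertical vectors have bounded $g$-length there. It follows that
\begin{equation}\label{symbol}
s(d\psi)\geq c\left(\abs{D\psi}^2+\ep^2\abs{d\psi}^2\right),
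\end{equation}
where the norms refer to a fixed metric on $N$ and $c>0$ is independent of $\ep$.

Integrating the identity $L(\psi^2)=2\psi L\psi+2s(d\psi)-\psi^2L1$ gives
\begin{equation}\label{energy}
-\int_N\psi L\psi=\int_Ns(d\psi)-\frac12\int_N(L1+L^*1)\psi^2.
\end{equation}
The functions $L1$ and $L^*1$ are $O(\ep)$, because $\Delta_D$ is symmetric and
annihilates constants. If $\psi$ has mean zero, then \eqref{symbol} and Lemma
\ref{hormander} bound the right-hand side below by $c'\norm\psi_0^2$ for small
$\ep$, with $c'>0$. Therefore
\begin{equation}\label{L2}
\norm\psi_0\leq C\norm{\Pi L\psi}_0.
\end{equation}
For $\ep>0$ the scalar elliptic operator $L$ has index zero, and hence so has
$\Pi L\colon H_0^{m+2}\to H_0^m$. By \eqref{L2} it is invertible.

For the higher norms, let $\Lambda=(1+d^*d)^{1/2}$ on $N$ and apply
\eqref{symbol} and \eqref{energy} to $\Lambda^j\psi$. The commutator
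$[L,\Lambda^j]\colon H^{j+1}\to L^2$ is bounded uniformly in $\ep$. So
\[
\ep^2\norm\psi_{j+1}^2\leq
C\left(\norm{L\psi}_{j-1}+\norm\psi_j\right)\norm\psi_{j+1}.
\]
Using this for $j=0,\dots,m+1$ yields
$\norm\psi_{m+2}\leq C\ep^{-2m-4}(\norm{L\psi}_m+\norm\psi_0)$. The mean of
$L\psi$ is that of $\psi L^*1$, so it is bounded by $C\norm\psi_0$. Now
\eqref{L2} completes the proof.
\eproof

The constant in Lemma \ref{linear} depends on $p$, but the power of $\ep$ does
not. This is what makes the next argument work.

\begin{theorem}\label{main}
Let $B$ be a hyperk\"ahler K3 surface, let $k\geq2$, and let $D^\ep$ be as in
\eqref{path}. For all sufficiently small $\ep>0$ and every closed
anti-self-dual 2-form $\kappa$ with integral periods, the compact
$4(k+1)$-manifold $M(D^\ep,\kappa)$ has an HKT-Einstein metric with positive
Einstein constant. For $\kappa=0$ this metric has a closed potential 1-form.
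\end{theorem}
\bproof
Fix an integer $m>\frac12\dim N+1$. Put $l=2m+4$ and $p=2l+2$, and write
\[
\cF(\ep,u^{(p)}+\psi)=\cF(\ep,u^{(p)})+L\psi+{\mathcal R}(\psi).
\]
Since $\cF$ is smooth in $\ep$ and the 2-jet, and $m>\frac12\dim N$, we have
\[
\norm{{\mathcal R}(\psi)-{\mathcal R}(\psi')}_m\leq
C\left(\norm\psi_{m+2}+\norm{\psi'}_{m+2}\right)\norm{\psi-\psi'}_{m+2}
\]
on the unit ball of $H^{m+2}$, uniformly for small $\ep$. Consider the map
\[
\psi\longmapsto-(\Pi L)^{-1}\Pi\left(\cF(\ep,u^{(p)})+{\mathcal R}(\psi)\right)
\]
on the closed ball of radius $\ep^{l+1}$ in $H_0^{m+2}$. By Lemmas \ref{formal}
and \ref{linear}, its values have norm $O(\ep^{l+2})$ and its Lipschitz constant
is $O(\ep)$. So it has a fixed point $\psi$ when $\ep$ is small.

The function $u=u^{(p)}+\psi$ is of class $C^3$, and $\cF(\ep,u)$ is constant. As
$\ep\to0$, $u$ tends to $u_0$ in $C^2$. Hence $Q$ tends to $Q_0$, and the
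constant tends to the mean of $q$, which is positive by Lemma \ref{positive}. For
small $\ep>0$ the tensor $g_\mu$ is thus positive definite. The equation is then
elliptic at $u$, so $u$ is smooth. Apply Proposition \ref{reduction} with
$\varphi=\ep^2u$.
\eproof

\noindent{\bf Remark:}
The non-unitary deformation cannot be omitted. A closed 1-form on $M(D,0)$ can be
written as $d\mu$ with $\mu=c\log\abs v^2+f$, where $f$ is globally defined. At a
maximum of $f$, equation \eqref{block} gives $g_\mu(\tilde e_0,\tilde e_0)\leq0$.
So $M(D,0)$ has no closed potential 1-form, although it is a limit of manifolds
that do.

\section{Relating Potential 1-Forms and Euler Fields}

It remains to separate these manifolds from those with $D(2,1;-1)$-symmetry. The
obstruction lies in the hypercomplex structure, so it applies to every
compatible metric.

\begin{proposition}\label{no euler}
Let $M=M(D',\kappa)$. If a vector field $V$ on $M$ and a constant $c$ satisfy
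$\nabla V=c\,\id$, then $V=0$ and $c=0$. Moreover, no hypercomplex structure
sufficiently $C^1$-close to that of $M$ has an Euler field.
\end{proposition}
\bproof
By Lemma \ref{affine}, the section $\pi_*V$ of $\pi^*TB$ has covariant derivative
$c\,\pi_*$. It is therefore constant along the connected fibres, and it descends
to a vector field on $B$ with covariant derivative $c\,\id$. Integrating the
divergence over $B$ gives $c=0$. A K3 surface has no non-zero parallel vector
field, so $V$ is vertical. Lemma \ref{affine}, applied to the inclusion of a
fibre, shows that $V$ restricts to a parallel field on
$(\HH^k\setminus0)/\ZZ$. Its lift to $\HH^k\setminus0$ is constant and invariant
under a non-trivial dilation. Hence $V=0$.

Suppose that a sequence of hypercomplex structures with Euler fields $V_j$
converges in $C^1$ to that of $M$. Their Obata connections $\nabla^j$ converge
uniformly to $\nabla$. Using a fixed metric, put $c_j=(1+\sup\abs{V_j})^{-1}$ and
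$W_j=c_jV_j$. Then
\[
\nabla^jW_j=c_j\id,\qquad\sup\abs{W_j}+c_j=1.
\]
The $W_j$ are bounded in $C^1$. A subsequence of the pairs $(W_j,c_j)$ converges
uniformly, and then in $C^1$ by the equation. The limit is a non-zero solution of
$\nabla W=c\,\id$, which contradicts the first part.
\eproof

\begin{corollary}\label{no symmetry}
The HKT-Einstein manifolds of Theorem \ref{main}, and all their sufficiently
small hypercomplex deformations, have no Euler field. No HKT-metric on any of them
has a $D(2,1;-1)$-symmetry or a closed parallel potential 1-form. Simply connected
manifolds occur among them in each dimension $4n\geq12$.
\end{corollary}
\bproof
The first two statements follow from Proposition \ref{no euler} and Lemma
\ref{euler}. For the last, take a projective K3 surface of Picard number at least
two, with the Ricci-flat K\"ahler metric in an ample class. There is an
indivisible integral $(1,1)$-class orthogonal to the ample class. Its harmonic
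representative $\kappa$ is anti-self-dual, and the circle bundle $P$ is simply
connected. The manifold $M(D^\ep,\kappa)$ is an $S^{4k-1}$-bundle over $P$, so it
is simply connected too. Take $k=n-1$.
\eproof

\noindent{\bf Remark:}
If one only wants to destroy the metric part of the symmetry, there are simpler
examples. Divide $\HH^2\setminus0$ by
$(q_1,q_2)\mapsto(\lambda_1q_1,\lambda_2q_2)$, with $\lambda_1\neq\lambda_2$ both
close to $2$. A closed potential 1-form exists, since positivity of \eqref{gmu}
is an open condition. The only Euler field is the radial one. It is not Killing
for any metric, because the return map of one of its closed orbits has the
eigenvalue $\lambda_1/\lambda_2$. In such examples the Euler field survives and
only fails to be an isometry. In those of Theorem \ref{main} it is absent, and no
small deformation restores it.

\end{document}
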